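\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prob}{Problem}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\st}{{*}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{A short construction of sonic-supersonic solutions\\ for the two-dimensional steady full Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hu and Li that sonic data on a curve generate a classical supersonic solution of the two-dimensional steady full Euler equations on one side of the curve. In characteristic coordinates, the Prandtl--Meyer function and a stream function satisfy two semilinear wave equations. These are solved by d'Alembert's formula and one contraction in a space of bounded continuous functions. The proof needs only $C^3$ data, and it replaces the sign conditions of Hu and Li by weaker nondegeneracy conditions.
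\end{abstract}

\begin{quote}
{\bf Keywords:} Steady full Euler equations, sonic curve, characteristic coordinates, Prandtl--Meyer function, Euler--Poisson--Darboux equation.

{\bf AMS subject classification:} 35L65, 35L80, 76H05.
\end{quote}

\section{Introduction}

A fast subsonic stream passing an airfoil, or a bump in a channel, may develop a pocket of supersonic flow \cite{CF}. Along the sonic boundary of the pocket the two families of Mach lines become tangent to each other, and the local theory of strictly hyperbolic systems does not apply. A basic question is whether a flow can be constructed from its values on such a boundary.

For potential flow, Bers \cite{Bers} treated the continuation across a sonic line as a Cauchy problem for Chaplygin's linear equation in the hodograph plane. Linear equations with data on a parabolic line were also studied by Protter \cite{Protter}, among others. Zhang and Zheng \cite{ZZ} constructed sonic-supersonic potential flows by an iteration in a weighted metric space. Hu and Li \cite{HL} extended this result to flows with vorticity and variable entropy, and a similar method applies to pseudo-steady flows \cite{HTL}. Recent work on related problems for potential flow includes \cite{Lai,QWZ}.

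This paper concerns the setting of \cite{HL}, namely the system
\begin{equation}\label{euler}
\left\{
\begin{array}{l}
(\rho u)_x+(\rho v)_y=0,\\
(\rho u^2+p)_x+(\rho uv)_y=0,\\
(\rho uv)_x+(\rho v^2+p)_y=0,\\
(\rho Eu+pu)_x+(\rho Ev+pv)_y=0,
\end{array}
\right.
\qquad E=\frac{u^2+v^2}{2}+\frac{p}{(\gamma-1)\rho},
\end{equation}
with density $\rho$, velocity $(u,v)$, pressure $p$ and a constant $\gamma>1$. We write $(u,v)=q(\cos\theta,\sin\theta)$ with $q>0$. The sound speed is $c=\sqrt{\gamma p/\rho}$ and the Mach number is $M=q/c$.

\begin{prob}\label{p1}
Let $\Gamma$ be the curve $y=\varphi(x)$, $x\in[x_1,x_2]$. Let $(\hat\rho,\hat u,\hat v,\hat p)(x)$ be data on $\Gamma$ with $\hat\rho>0$, $\hat p>0$ and $\hat u^2+\hat v^2=\gamma\hat p/\hat\rho$. Find a classical solution of \eqref{euler} on one side of $\Gamma$ which takes these values on $\Gamma$ and satisfies $q>c$.
\end{prob}

Write $(\hat u,\hat v)=\hat q(\cos\hat\theta,\sin\hat\theta)$ with $\hat q>0$ and $\hat\theta$ continuous. The components of the tangent vector $(1,\varphi')$ along and across the flow are
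\[
\ell=\cos\hat\theta+\varphi'\sin\hat\theta,\qquad j=\varphi'\cos\hat\theta-\sin\hat\theta .
\]
By a \emph{one-sided neighbourhood} of $\Gamma$ we mean a set $\Phi(J\times(0,\varepsilon))$, where $\Phi$ is a $C^1$ diffeomorphism of an open rectangle $J\times(-\varepsilon,\varepsilon)$ onto an open subset of the plane and $\Gamma\subset\Phi(J\times\{0\})$.

\begin{thm}\label{main}
Assume that $\varphi,\hat\rho,\hat u,\hat v,\hat p\in C^3([x_1,x_2])$ and that
\begin{equation}\label{nondeg}
\ell\ne0,\qquad j\ne0,\qquad D:=\hat\theta'+\frac{\ell\,\hat p'}{\gamma j\,\hat p}\ne0\qquad\text{on }[x_1,x_2].
\end{equation}
Then Problem \ref{p1} has a solution in a one-sided neighbourhood $\Omega$ of $\Gamma$. The solution is $C^1$ up to $\Gamma$, and $q>c$ throughout $\Omega$.
\end{thm}

The main theorem of Hu and Li \cite[Theorem 1.1]{HL} assumes $C^4$ data with
\[
\hat p'\le0,\qquad \hat\theta'<0,\qquad j>0,\qquad \ell>0 .
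\]
These conditions give $D<0$, so that theorem is contained in Theorem \ref{main}. (Their angle $\arctan(\hat v/\hat u)$ may differ from ours by a multiple of $\pi$, which does not affect \eqref{nondeg}.) The computation in \cite[Section 3.2]{HL} shows that the derivative of $M$ across the streamlines equals $(\gamma+1)D/(2\ell)$ on $\Gamma$. Thus $D\neq0$ means that $\nabla M$ does not vanish there.

The proof in \cite{HL} derives characteristic decompositions and passes to the coordinates $(\cos\omega,\theta)$, where $\omega$ is the Mach angle. The resulting system is quasilinear and has three families of characteristics, all of which change during the iteration. One must therefore estimate the iterates together with their first and second derivatives, and use compactness to recover the regularity of the limit.

Here the Mach lines themselves are the coordinate lines, so they stay fixed. The stream function is one of the unknowns, so there is no transport equation along streamlines to solve. What remains is a pair of semilinear wave equations. After an explicit substitution, the fixed point map consists of a linear term of norm at most $5/16$ and terms with small Lipschitz constants. The equations are never differentiated.

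The ingredients have classical sources. Characteristic coordinates for nonlinear hyperbolic equations go back to Lewy \cite{Lewy}; see also \cite{CF}. Our normalization of the stream function reflects the substitution principle of Munk and Prim \cite{MP}. The removal of a first-order term in Section \ref{s4} is the usual Liouville substitution. Subtracting the leading terms and contracting in a weighted supremum norm is an idea we take from \cite{ZZ,HL}. No result of these papers is used in the proof.

Section \ref{s2} introduces the dependent variables, and Section \ref{s3} reduces the Euler equations to the semilinear system. That system is solved in Section \ref{s4}. Section \ref{s5} returns to the physical plane.

\section{Basic formulation in terms of the Prandtl--Meyer and stream functions}\label{s2}

\subsection{The Euler equations along and across streamlines}

Consider the one-forms
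\[
ds=\cos\theta\,dx+\sin\theta\,dy,\qquad dn=-\sin\theta\,dx+\cos\theta\,dy,
\]
which need not be closed. The dual vector fields $\pa_s,\pa_n$ are defined by $df=\pa_sf\,ds+\pa_nf\,dn$. For $C^1$ functions with $\rho,p,q>0$, system \eqref{euler} is equivalent to
\begin{equation}\label{natural}
d(\rho q\,dn)=0,\qquad \rho q\,\pa_sq+\pa_sp=0,\qquad \gamma M^2\pa_s\theta+\pa_n\ln p=0,\qquad \pa_sB=0,
\end{equation}
where $B=q^2/2+c^2/(\gamma-1)$. These are the conservation of mass, the two components of the momentum equation, and Bernoulli's law.

\subsection{The boundary data and the state functions}

Set
\begin{equation}\label{labels}
\hat\psi(x)=\int_{x_1}^x j,\qquad \hat\xi(x)=\int_{x_1}^x D .
\end{equation}
By \eqref{nondeg}, both are $C^3$ diffeomorphisms of $[x_1,x_2]$ onto intervals. We use $\hat\psi$ to label streamlines and $\hat\xi$ to label Mach lines. Choose $h,c_*\in C^3(\R)$ with $c_*>0$ such that
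\[
h(\hat\psi(x))=\ln\hat p(x),\qquad c_*(\hat\psi(x))=\hat q(x),
\]
and put $\rho_*=\gamma e^h/c_*^2$. Then $\rho_*(\hat\psi)=\hat\rho$ and $h'(\hat\psi)=\hat p'/(j\hat p)$.

We look for a flow of the form
\begin{equation}\label{state}
p=e^{h(\psi)-w},\qquad \rho=\rho_*(\psi)e^{-w/\gamma},\qquad q=c_*(\psi)Q(w),\qquad
Q=\Big(\frac{\gamma+1-2e^{-(\gamma-1)w/\gamma}}{\gamma-1}\Big)^{1/2},
\end{equation}
with $w\ge0$. These are the isentropic relations on a streamline whose sonic state is $(\rho_*,c_*,e^h)$. They give
\begin{equation}\label{mach}
B=\frac{\gamma+1}{2(\gamma-1)}c_*^2(\psi),\qquad
M^2-1=\frac{\gamma+1}{\gamma-1}\big(e^{(\gamma-1)w/\gamma}-1\big),\qquad
\frac{Q'}{Q}=\frac1{\gamma M^2}.
\end{equation}
Define the following functions of $w$ alone:
\[
m=\frac{e^{w/\gamma}}{Q},\qquad k=m\sqrt{M^2-1},\qquad g=\frac{\sqrt{M^2-1}}{\gamma M^2},\qquad \nu=\int_0^w g .
\]
The last one is the Prandtl--Meyer function. Since $m'/m=(M^2-1)/(\gamma M^2)$, we have
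\begin{equation}\label{dm}
dm=k\,d\nu .
\end{equation}

By \eqref{mach}, near $w=0$ both $k$ and $g$ equal $\sqrt w$ times a smooth positive function. Hence $N:=\nu^{2/3}$ equals $w$ times a smooth positive function. It follows that $w,m,M$ are smooth functions of $N$ on some interval $[0,N_0]$, and that on this interval
\begin{equation}\label{K}
k=\nu^{1/3}K(N),\qquad K\text{ smooth and positive}.
\end{equation}
Finally, put
\begin{equation}\label{H}
H(N,\psi)=\frac{h'(\psi)}{\gamma M^2m},\qquad\text{so that}\quad kH=gh' .
\end{equation}
The function $H$ is $C^2$ on $[0,N_0]\times\R$. At $N=0$ we have $w=0$, $Q=M=m=1$ and $H=h'/\gamma$.

\section{Reformulated problem in a characteristic plane}\label{s3}

\subsection{A semilinear system}

In a plane with coordinates $(\xi,\tau)$, write
\[
\Box f=f_{\tau\tau}-f_{\xi\xi},\qquad \la f,\tilde f\ra=f_\tau\tilde f_\tau-f_\xi\tilde f_\xi,\qquad \st df=f_\tau\,d\xi+f_\xi\,d\tau .
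\]
Then
\begin{equation}\label{star}
d\st df=\Box f\,d\tau\wedge d\xi,\qquad df\wedge\st d\tilde f=\la f,\tilde f\ra\,d\tau\wedge d\xi,\qquad \st df\wedge\st d\tilde f=-df\wedge d\tilde f .
\end{equation}
Derivatives of continuous forms are taken in the sense of distributions. We use two standard facts, both proved by mollification. The product rule $d(f\omega)=df\wedge\omega+f\,d\omega$ holds if $f$ is $C^1$ and $\omega,d\omega$ are continuous. A closed continuous one-form on a convex open set has a $C^1$ primitive.

The system to be solved is
\begin{equation}\label{system}
\left\{
\begin{aligned}
&\Box\nu=b_1\la\nu,\psi\ra+b_2\,\nu^{1/3}\la\psi,\psi\ra,\\
&\Box\psi+\frac{\la\nu,\psi\ra}{3\nu}=b_3\,\nu^{-1/3}\la\nu,\psi\ra+b_4\la\psi,\psi\ra,
\end{aligned}
\right.
\end{equation}
where
\[
b_1=\tfrac23KH_N-mH,\qquad b_2=K(H_\psi+mH^2),\qquad b_3=-\frac{2K'+3m}{3K},\qquad b_4=mH
\]
are evaluated at $(N,\psi)=(\nu^{2/3},\psi)$. To solve it, we need only know that the $b_i$ are $C^1$ on $[0,N_0]\times\R$.

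\begin{lem}\label{reduction}
Let $\nu,\psi\in C^1$ solve \eqref{system} in the sense of distributions on a convex open set, with $0<\nu\le N_0^{3/2}$. Put
\[
\beta=k\,\st d\psi,\qquad \alpha=\st d\nu-H\beta .
\]
Then there are $C^1$ functions $\theta$ and $z=x+iy$ such that
\begin{equation}\label{forms}
d\theta=\alpha,\qquad dz=e^{i\theta}(\beta+im\,d\psi).
\end{equation}
On any open set where $z$ is a diffeomorphism, $\theta$ and \eqref{state} define a $C^1$ solution of \eqref{euler} with $q>c$.
\end{lem}

\begin{proof}
By \eqref{star}, \eqref{K} and the chain rule,
\begin{align*}
\alpha\wedge d\psi&=\big(kH\la\psi,\psi\ra-\la\nu,\psi\ra\big)\,d\tau\wedge d\xi,\\
d\beta&=k\Big(\Box\psi+\Big(\frac1{3\nu}+\frac{2K'}{3K}\nu^{-1/3}\Big)\la\nu,\psi\ra\Big)\,d\tau\wedge d\xi,\\
dH\wedge\beta&=\big(\tfrac23KH_N\la\nu,\psi\ra+kH_\psi\la\psi,\psi\ra\big)\,d\tau\wedge d\xi .
\end{align*}
Hence the two equations \eqref{system} say precisely that
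\begin{equation}\label{closed}
d\st d\nu=dH\wedge\beta+mH\,\alpha\wedge d\psi,\qquad d\beta=m\,\alpha\wedge d\psi .
\end{equation}
Consequently $d\alpha=d\st d\nu-dH\wedge\beta-H\,d\beta=0$, and $\theta$ exists. Next,
\[
e^{-i\theta}d\big(e^{i\theta}(\beta+im\,d\psi)\big)=(d\beta-m\,\alpha\wedge d\psi)+i(\alpha\wedge\beta+dm\wedge d\psi).
\]
The real part vanishes by \eqref{closed}. By \eqref{dm} and \eqref{star}, the imaginary part is $k(\st d\nu\wedge\st d\psi+d\nu\wedge d\psi)=0$. So $z$ exists.

Where $z$ is a diffeomorphism, \eqref{forms} gives
\[
ds=k\,\st d\psi,\qquad dn=m\,d\psi .
\]
We check the four equations \eqref{natural}. The form $\rho q\,dn=\rho_*(\psi)c_*(\psi)\,d\psi$ is closed. Since $\pa_s\psi=0$, \eqref{mach} gives $\pa_sB=0$ and
\[
\rho q\,\pa_sq=\frac{\rho q^2}{\gamma M^2}\,\pa_sw=p\,\pa_sw=-\pa_sp .
\]
By \eqref{H}, $d\theta=g\,\st dw-gh'\,\st d\psi=-g\,\st d\ln p$. As $\gamma M^2gm=k$, we obtain
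\begin{align*}
(\gamma M^2\pa_s\theta+\pa_n\ln p)\,ds\wedge dn&=\gamma M^2\,d\theta\wedge dn+ds\wedge d\ln p\\
&=k\,(d\psi\wedge\st d\ln p-d\ln p\wedge\st d\psi)=0,
\end{align*}
because $\la\cdot,\cdot\ra$ is symmetric. Finally, $\nu>0$ implies $M>1$.
\end{proof}

\begin{rem}
Along the lines $\xi\pm\tau=\mathrm{const}$ we have $dn=\mp\, ds/\sqrt{M^2-1}$, so these are the Mach lines. If $h$ is constant, then $H=0$, and one may take $\nu=\tau$ and $\theta=\xi+\mathrm{const}$. The second equation of \eqref{system} is then Chaplygin's equation, and the construction reduces to the classical hodograph method.
\end{rem}

\subsection{Boundary data in the characteristic plane}

The curve $\Gamma$ will correspond to the segment $I=\hat\xi([x_1,x_2])$ of the line $\tau=0$. Choose compactly supported functions $\psi_0,\psi_1\in C^2(\R)$ such that
\begin{equation}\label{data}
\psi_0(\hat\xi(x))=\hat\psi(x),\qquad K(0)\,\psi_1(\hat\xi(x))=\frac{\ell(x)}{D(x)},\qquad x\in[x_1,x_2],
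\end{equation}
and set
\[
\Psi(\xi,\tau)=\psi_0(\xi)+\tfrac32\psi_1(\xi)\,\tau^{2/3},\qquad \Sigma_\delta=\R\times(0,\delta).
\]

\begin{prob}\label{p2}
Find a solution of \eqref{system} in some strip $\Sigma_\delta$ with leading terms $\nu\sim\tau$ and $\psi\sim\Psi$ as $\tau\to0$.
\end{prob}

\section{The existence theorem in the characteristic plane}\label{s4}

We write $\nabla=(\pa_\xi,\pa_\tau)$, and $\|\cdot\|$ denotes the supremum norm on $\Sigma_\delta$.

\begin{thm}\label{exist}
For some $\delta>0$, system \eqref{system} has a distributional solution $\nu,\psi\in C^1(\Sigma_\delta)$ with $0<\nu\le N_0^{3/2}$ and
\begin{equation}\label{asym}
|\nu-\tau|+\tau|\nabla(\nu-\tau)|\le C\tau^{5/3},\qquad |\psi-\Psi|+\tau|\nabla(\psi-\Psi)|\le C\tau^{7/6}.
\end{equation}
\end{thm}

\subsection{D'Alembert's formula with a weight}

For $a>0$ and a bounded continuous function $F$ on $\Sigma_\delta$, let
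\[
\mathcal W_aF(\xi,\tau)=\frac12\int_0^\tau\sigma^{a-1}\int_{\xi-\tau+\sigma}^{\xi+\tau-\sigma}F(r,\sigma)\,dr\,d\sigma .
\]
The function $f=\mathcal W_aF$ is $C^1$, and
\[
f_\tau\pm f_\xi=\int_0^\tau\sigma^{a-1}F\big(\xi\pm(\tau-\sigma),\sigma\big)\,d\sigma .
\]
Therefore $\Box f=\tau^{a-1}F$ in the sense of distributions, and
\begin{equation}\label{dal}
|f_\tau|,\ |f_\xi|\le\frac{\tau^a}{a}\|F\|,\qquad |f|\le\frac{\tau^{a+1}}{a(a+1)}\|F\| .
\end{equation}

\subsection{The proof of Theorem \ref{exist}}

Throughout, $\delta\le1$, and the constants $C,C_1,C_2$ do not depend on $\delta$.

\medskip
\noindent{\bf Step 1 (The mapping).} Let $X$ be the Banach space of pairs $(F,G)$ of bounded continuous functions on $\Sigma_\delta$, with norm $\max(\|F\|,\|G\|)$. To each pair we associate
\begin{equation}\label{ansatz}
\nu=\tau+\mathcal W_{2/3}F,\qquad \psi=\Psi+\tau^{-1/6}\chi,\qquad \chi=\mathcal W_{1/3}G,
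\end{equation}
and the rescaled quantities
\[
t=\tau^{1/3},\qquad \lambda=\frac\nu\tau,\qquad V=\nabla\nu,\qquad P=t\nabla\psi,\qquad Y=t\nabla\lambda,\qquad Z=(\lambda,\psi,V,P).
\]
For vectors in $\R^2$, put $[V,P]=V_2P_2-V_1P_1$. If $\lambda>0$, then $\la\nu,\psi\ra/\nu=\psi_\tau/\tau+\la\lambda,\psi\ra/\lambda$, so \eqref{system} reads
\begin{equation}\label{scaled}
\Box\nu=t^{-1}\mathcal F(t,Z),\qquad \Box\psi+\frac{\psi_\tau}{3\tau}=t^{-2}\mathcal G(t,Z,Y).
\end{equation}
Here
\[
\mathcal F=b_1[V,P]+b_2\lambda^{1/3}[P,P],\qquad
\mathcal G=b_3\lambda^{-1/3}[V,P]+b_4[P,P]-\frac{[Y,P]}{3\lambda},
\]
with $b_i=b_i(t^2\lambda^{2/3},\psi)$. Both $\mathcal F$ and $\mathcal G$ are $C^1$ functions of their arguments, up to $t=0$, as long as $\lambda>0$ and $t^2\lambda^{2/3}\le N_0$.

The operator $\pa_\tau^2+(3\tau)^{-1}\pa_\tau$ annihilates $1$ and $\tau^{2/3}$. The factor $\tau^{-1/6}$ in \eqref{ansatz} removes its first-order term:
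\[
\Box\psi+\frac{\psi_\tau}{3\tau}=-\Psi_{\xi\xi}+\tau^{-1/6}\Big(\Box\chi+\frac{5}{36\tau^2}\chi\Big).
\]
Since $\Box\nu=\tau^{-1/3}F$ and $\Box\chi=\tau^{-2/3}G$, system \eqref{scaled} holds exactly when $(F,G)$ is a fixed point of
\[
\mathcal T(F,G)=\Big(\mathcal F(t,Z),\ \ -\frac5{36}\tau^{-4/3}\chi+\tau^{1/6}\mathcal G(t,Z,Y)+\tau^{5/6}\Psi_{\xi\xi}\Big).
\]

\medskip
\noindent{\bf Step 2 (Linear estimates).} The quantities $Z,Y,\chi$ are affine functions of $(F,G)$. At $(F,G)=0$ we have $Y=0$, $\chi=0$ and
\[
Z=Z^0:=(1,\Psi,\nabla\tau,t\nabla\Psi).
\]
Since $t\Psi_\tau=\psi_1$, the function $Z^0$ is bounded on $\Sigma_1$. For general $(F,G)$, \eqref{dal} gives
\begin{equation}\label{lin}
\begin{gathered}
|\lambda-1|+|\nabla(\nu-\tau)|+\tau|\nabla\lambda|\le C\tau^{2/3}\|F\|,\\
|\psi-\Psi|+\tau|\nabla(\psi-\Psi)|\le C\tau^{7/6}\|G\|,\qquad |\chi|\le\tfrac94\tau^{4/3}\|G\| .
\end{gathered}
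\end{equation}
Hence, for two pairs $(F,G)$ and $(\tilde F,\tilde G)$ at distance $\Delta$ in $X$,
\begin{equation}\label{diff}
|Z-\tilde Z|\le C_1\delta^{1/2}\Delta,\qquad |Y-\tilde Y|\le C_1\Delta,\qquad \frac5{36}\tau^{-4/3}|\chi-\tilde\chi|\le\frac5{16}\Delta .
\end{equation}

\medskip
\noindent{\bf Step 3 (Contraction).} Consider the compact convex set
\[
\mathcal K=\Big\{(t,Z):\ 0\le t\le\sqrt{N_0/2},\quad |\lambda-1|\le\tfrac12,\quad |Z|\le1+\sup_{\Sigma_1}|Z^0|\Big\},
\]
on which $t^2\lambda^{2/3}\le N_0$. Put $R=1+\max_{\mathcal K}|\mathcal F|$, which does not depend on $\delta$. Let $\mathcal B$ be the closed ball of radius $R$ about $0$ in $X$.

Take $\delta$ so small that $\delta^{2/3}\le N_0/2$ and $C_1\delta^{1/2}R\le1/2$. By \eqref{diff} with $(\tilde F,\tilde G)=0$, every element of $\mathcal B$ satisfies $(t,Z)\in\mathcal K$ and $|Y|\le C_1R$ at all points of $\Sigma_\delta$. On this fixed compact convex set, $\mathcal F$ and $\mathcal G$ are bounded and Lipschitz.

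It follows that, on $\mathcal B$, the first component of $\mathcal T$ is bounded by $R$ and the second by $\frac5{16}R+C_2\delta^{1/6}$. Moreover, by \eqref{diff},
\[
\|\mathcal T(F,G)-\mathcal T(\tilde F,\tilde G)\|_X\le\max\Big(C_2\delta^{1/2},\ \frac5{16}+C_2\delta^{1/6}\Big)\Delta .
\]
If also $C_2\delta^{1/6}\le3/16$, then $\mathcal T$ maps $\mathcal B$ into itself and has Lipschitz constant at most $1/2$. Its fixed point gives a solution of \eqref{system} with $0<\nu\le N_0^{3/2}$, and \eqref{asym} follows from \eqref{lin}. \qed

\section{Existence of solutions in the physical plane}\label{s5}

We now prove Theorem \ref{main}. Take $(\nu,\psi)$ from Theorem \ref{exist}, and define $\theta$ and $z$ on $\Sigma_\delta$ by Lemma \ref{reduction}.

\medskip
\noindent{\bf Step 1 (Regularity up to the boundary).} Use the coordinates $(\xi,\eta)$ with $\eta=\tau^{2/3}$, so that $d\tau=\frac32t\,d\eta$. By \eqref{asym}, as $\tau\to0$ we have, uniformly in $\xi$,
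\[
\lambda\to1,\qquad \nu_\tau\to1,\qquad \nu_\xi/t\to0,\qquad \psi\to\psi_0,\qquad \psi_\xi\to\psi_0',\qquad t\psi_\tau\to\psi_1 .
\]
Since $N=\eta\lambda^{2/3}$ and $k=t\lambda^{1/3}K(N)$, it follows that
\begin{equation}\label{limits}
\begin{aligned}
dN&=\lambda^{-1/3}\big(\tfrac23t^{-1}\nu_\xi\,d\xi+\nu_\tau\,d\eta\big)&&\longrightarrow\ d\eta,\\
d\psi&=\psi_\xi\,d\xi+\tfrac32t\psi_\tau\,d\eta&&\longrightarrow\ \psi_0'\,d\xi+\tfrac32\psi_1\,d\eta,\\
\st d\nu&=\nu_\tau\,d\xi+\tfrac32t\nu_\xi\,d\eta&&\longrightarrow\ d\xi,\\
\beta&=\lambda^{1/3}K(N)\big(t\psi_\tau\,d\xi+\tfrac32t^2\psi_\xi\,d\eta\big)&&\longrightarrow\ K(0)\psi_1\,d\xi .
\end{aligned}
\end{equation}
Thus $N$ and $\psi$ are $C^1$ functions of $(\xi,\eta)$ up to $\eta=0$, where $N=0$ and $\psi=\psi_0$. By \eqref{forms}, the same regularity holds for $\theta$, and then for $z$. We fix the constants of integration by
\[
\theta(0,0)=\hat\theta(x_1),\qquad z(0,0)=x_1+i\varphi(x_1).
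\]

\medskip
\noindent{\bf Step 2 (The boundary values).} Parametrize $I\times\{0\}$ by $\xi=\hat\xi(x)$, and recall that $\hat\xi(x_1)=0$. Along this segment, \eqref{labels}, \eqref{data} and \eqref{limits} give
\[
\st d\nu=D\,dx,\qquad \beta=\ell\,dx,\qquad d\psi=j\,dx,\qquad m=1,\qquad H=\frac{\hat p'}{\gamma j\hat p}.
\]
By \eqref{forms} and the definition of $D$, we get $d\theta=(D-H\ell)\,dx=\hat\theta'\,dx$. Hence $\theta=\hat\theta$ there, and
\[
dz=e^{i\hat\theta}(\ell+ij)\,dx=(1+i\varphi')\,dx .
\]
So $z(\hat\xi(x),0)=x+i\varphi(x)$; that is, $z$ maps $I\times\{0\}$ bijectively onto $\Gamma$. On this segment $w=0$ and $\psi=\hat\psi$, so \eqref{state} gives $(\rho,u,v,p)=(\hat\rho,\hat u,\hat v,\hat p)$.

\medskip
\noindent{\bf Step 3 (Inversion).} On $\eta=0$, \eqref{forms} and \eqref{limits} give
\[
z_\xi=e^{i\theta}\big(K(0)\psi_1+i\psi_0'\big),\qquad z_\eta=\tfrac32\,i\,e^{i\theta}\psi_1 .
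\]
The Jacobian $\pa(x,y)/\pa(\xi,\eta)$ therefore equals $\frac32K(0)\psi_1^2$. It is positive on $I\times\{0\}$, because $\ell\ne0$.

Extend $z$ to a $C^1$ map across $\eta=0$ by setting $z(\xi,-\eta)=2z(\xi,0)-z(\xi,\eta)$. Then $z$ is injective on a neighbourhood of $I\times\{0\}$. Otherwise, pairs of distinct points with equal images would accumulate at two points of $I\times\{0\}$. These two points would coincide by Step 2, contradicting the inverse function theorem. Hence $z$ is a $C^1$ diffeomorphism on some open rectangle $J\times(-\varepsilon,\varepsilon)$ with $I\subset J$.

Let $\Omega=z(J\times(0,\varepsilon))$. By Lemma \ref{reduction}, $\theta$ and \eqref{state} define a solution of \eqref{euler} in $\Omega$ with $q>c$. Since $w$ is a smooth function of $N$, Step 1 shows that this solution is $C^1$ up to $\Gamma$. By Step 2, it takes the prescribed values on $\Gamma$. This proves Theorem \ref{main}. \qed

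\end{document}
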